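\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rmk}[defin]{Remark}
\newtheorem{notation}[defin]{Notation}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{conj}[defin]{Conjecture}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\numberwithin{equation}{section}

\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\bl}{\mathrm{bl}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Ce}{\mathbf{C}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\Op}{\mathbf{O}_p}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbf{G}}
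\newcommand{\Cx}{\mathbb{C}^\times}
\newcommand{\ch}{\mathfrak{N}}

\title{\bf Dade's Projective Conjecture and isomorphisms of character triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Character Triple Conjecture strengthens Dade's Projective Conjecture by asking for bijections compatible with automorphisms, Clifford theory and block induction. We show that the counting conjecture already forces all three compatibilities whenever the outer automorphisms induced on the block algebra form a group that is cyclic modulo a normal $p$-subgroup. This is a partial converse to Sp\"ath's reduction theorem. At the prime $2$ it shows that Dade's conjecture implies its own inductive condition for every simple group outside the types $\mathbf{A}$, $\mathbf{D}_4$ and $\mathbf{E}_6$. It also applies to principal blocks of groups of Lie type other than $\mathbf{D}_{2n}$ at every non-defining prime, good or bad.
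\end{abstract}

\tableofcontents

\section{Introduction}

The conjectures of McKay, Alperin and Dade compare numbers of characters of a finite group with those of its $p$-local subgroups. Each has been reduced to simple groups, at the price of replacing an equality of numbers by an \emph{inductive condition}: a bijection that commutes with automorphisms and respects Clifford theory. For Dade's conjecture this condition is Sp\"ath's Character Triple Conjecture \cite{Spa17}, which by a theorem of Rossi \cite{Ros-red} holds for all finite groups once it holds for the quasi-simple ones. The extra requirements are usually the expensive part of a verification. For groups of Lie type, Rossi \cite{Ros-HC,Ros-count} approaches them through generalized Harish-Chandra theory. That approach needs hypotheses on stabilizers and extendibility of characters, and is confined to good primes $p\geq5$ not dividing the order of the centre. Here we show that in many situations, at all primes, the extra requirements follow from the numerical conjecture.

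To be precise, fix a prime $p$ and let $Z$ be a normal $p$-subgroup of a finite group $G$. Let $\ch(G,Z)$ be the set of chains $\sigma=\{Z=D_0<\dots<D_n\}$ of $p$-subgroups of $G$ in which every term is normal in $D(\sigma):=D_n$. Put $|\sigma|:=n$ and let $G_\sigma$ be the stabilizer of $\sigma$. For a $p$-block $B$ of $G$, let $\irr(B_\sigma)$ consist of the $\vartheta\in\irr(G_\sigma)$ with $\bl(\vartheta)^G=B$. The defect of $\vartheta$ is given by $p^{d(\vartheta)}=|G_\sigma|_p/\vartheta(1)_p$, and a superscript $d$ selects the characters of defect $d$.

\begin{conj}[Dade's Projective Conjecture {\cite{Dad94}}]\label{conj:DPC}
Let $Z$ be a central $p$-subgroup of $G$, let $\lambda\in\irr(Z)$, and let $B$ be a block of $G$ whose defect groups strictly contain $Z$. Then, for every $d\geq0$,
\[\sum_{\sigma\in\ch(G,Z)/G}(-1)^{|\sigma|}\left|\irr^d(B_\sigma\mid\lambda)\right|=0.\]
\end{conj}

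Write $\mathcal{C}^d(B,Z)_\pm$ for the set of pairs $(\sigma,\vartheta)$ with $\sigma\in\ch(G,Z)$, $(-1)^{|\sigma|}=\pm1$ and $\vartheta\in\irr^d(B_\sigma)$. The relation $\sim_G$ below is recalled in Section \ref{sec:triples}.

\begin{conj}[Character Triple Conjecture {\cite[Conjecture 6.3]{Spa17}}]\label{conj:CTC}
Let $G$, $Z$ and $B$ be as in Conjecture \ref{conj:DPC} and let $G\unlhd A$. For every $d\geq0$ there is an $\Nm_A(Z)_B$-equivariant bijection
\[\Omega:\mathcal{C}^d(B,Z)_+/G\to\mathcal{C}^d(B,Z)_-/G\]
such that $(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\sigma',\vartheta'},G_{\sigma'},\vartheta')$ whenever $\Omega$ sends the orbit of $(\sigma,\vartheta)$ to that of $(\sigma',\vartheta')$.
\end{conj}

Using normal chains is no restriction in either statement (see \cite[Proposition 3.3]{KR89} and \cite[Proposition 6.10]{Spa17}). By saying that Conjecture \ref{conj:DPC} \emph{holds at $p$} we mean that it holds for all finite groups at that prime.

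A finite group $S$ is \emph{cyclic modulo $p$} if $S/\Op(S)$ is cyclic. Dade's ramification group $A[B]$ consists of the elements of $A_B$ that induce inner automorphisms of the block algebra of $B$ in characteristic $p$. It contains $G\Ce_A(G)$. Our main result, whose proof does not use the classification of finite simple groups, is the following.

\begin{theoA}\label{thm:A}
Suppose that Dade's Projective Conjecture holds at $p$. Then the Character Triple Conjecture holds for every $G\unlhd A$ and every block $B$ of $G$ such that $A_B/A[B]$ is cyclic modulo $p$.
\end{theoA}

The case $A=G$ of Conjecture \ref{conj:CTC} implies Conjecture \ref{conj:DPC}, so the hypothesis and the conclusion of Theorem \ref{thm:A} are equivalent. The closest earlier statements known to us concern simple groups whose outer automorphism group has cyclic Sylow subgroups. For these, Dade \cite{Dad97} observed that his inductive conjecture reduces to his invariant projective conjecture; see also \cite[Section 9]{Spa17}. In that setting equivariance is assumed and the relevant cohomology groups vanish. In Theorem \ref{thm:A} equivariance is part of the conclusion, and the acting group may be any $p$-group, with any Schur multiplier.

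For simple groups we obtain a converse to the reduction theorem of \cite{Spa17}.

\begin{theoA}\label{thm:B}
Suppose that Dade's Projective Conjecture holds at $p$ and let $L$ be a non-abelian simple group with $\out(L)$ cyclic modulo $p$. Then the Character Triple Conjecture holds at $p$ for all covering groups of $L$. For $p=2$ this applies to every $L$ other than $\mathbf{D}_4(q)$, the groups $\mathbf{E}_6^\epsilon(q)$ with $3\mid q-\epsilon$, and the groups $\mathrm{PSL}_n^\epsilon(q)$ for which $\gcd(n,q-\epsilon)$ is not a power of $2$.
\end{theoA}

The group $A_B/A[B]$ can be much smaller than $\out(G)$. This gives further cases in Lie type, where $p$ may be bad or divide the order of the centre.

\begin{theoA}\label{thm:C}
Let $\G$ be a simple, simply connected algebraic group with a Frobenius endomorphism $F$ relative to $\mathbb{F}_q$, such that $G=\G^F$ is quasi-simple. Let $p\nmid q$ and suppose that Dade's Projective Conjecture holds at $p$. Then the Character Triple Conjecture holds for a block $B$ of $G$ in each of the following cases:
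\begin{enumerate}
\item $B$ is unipotent and $G$ is not untwisted of type $\mathbf{A}_n$ $(n\geq2)$, $\mathbf{D}_n$ or $\mathbf{E}_6$;
\item $B$ is unipotent, $G$ is not untwisted of type $\mathbf{D}_4$, and either $p=2$ or $q$ is not a square;
\item $B$ is principal and $G$ is not untwisted of type $\mathbf{D}_n$ with $n$ even.
\end{enumerate}
\end{theoA}

With no assumption on $A$, equivariance still holds after linearization over the $p$-adic integers.

\begin{theoA}\label{thm:D}
Suppose that Dade's Projective Conjecture holds at $p$. For all $G\unlhd A$, $Z$, $B$ and $d$ as in Conjecture \ref{conj:CTC}, the permutation modules on $\mathcal{C}^d(B,Z)_+/G$ and $\mathcal{C}^d(B,Z)_-/G$ are isomorphic as $\mathbb{Z}_p\Nm_A(Z)_B$-modules.
\end{theoA}

These theorems fall short of the Character Triple Conjecture in two ways. We do not prove Conjecture \ref{conj:DPC}, and our method does not remove the assumption on $A_B/A[B]$ (see Remark \ref{rmk:limit}). They show how much a purely numerical proof of Dade's conjecture would deliver. A proof of that kind, giving no equivariant bijections, has recently been announced for Alperin's weight conjecture \cite{OAI26}.

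The idea is that character defects carry topological information. If $S$ has a normal Sylow $p$-subgroup, then $\sum_\eta p^{2gd(\eta)}$, taken over the irreducible projective characters of $S$ with a given factor set, is a weighted count of homomorphisms from a surface group of genus $g+1$ to $S$. This is a variant of the Frobenius--Mednykh formula (see \cite{Tur07} for its twisted form). When $S$ is cyclic modulo $p$ and $g$ is large, the surjective homomorphisms realize every class of the Schur multiplier. Counting characters by defect in extensions of $G$ therefore determines the number of $S$-invariant characters with a prescribed Clifford extension. Such numbers are the marks of a generalized Burnside ring, in the sense of \cite{RW18}.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:relative} we derive from Conjecture \ref{conj:DPC} a version in which the chains lie in a normal subgroup. Section \ref{sec:criteria} contains an unconditional numerical criterion for Conjecture \ref{conj:CTC} (Theorem \ref{thm:criterion}). The two are combined in Section \ref{sec:consequences} to prove the theorems above.

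\section{Preliminaries}\label{sec:prelim}

\subsection{Blocks}

We follow \cite{Nav98}. Let $\mathcal{O}$ be the localization of the ring of algebraic integers at a maximal ideal containing $p$, and let $k$ be its residue field. Every complex representation of a finite group can be realized over $\mathcal{O}$. For $\psi\in\irr(K)$ we write $\omega_\psi:\Ze(kK)\to k$ for the central character of its block. For a block $B$ we write $\omega_B$ for its central character and $e_B$ for its idempotent over $k$.

If $K\leq H$ and $z\in kH$, then $z|_K$ is obtained by discarding the terms of $z$ outside $K$. Thus $\bl(\psi)^H=B$ means that $\omega_\psi(z|_K)=\omega_B(z)$ for all $z\in\Ze(kH)$. For a $p$-subgroup $Q$, the Brauer map $\Br_Q(z):=z|_{\Ce_H(Q)}$ is multiplicative on $Q$-invariant elements. We use the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item If $Q\unlhd K$ is a $p$-subgroup, then $\omega_\psi=\omega_\psi\circ\Br_Q$. If $Q\Ce_H(Q)\leq K\leq\Nm_H(Q)$, then $\bl(\psi)^H$ is defined. The latter applies to stabilizers of chains.
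\item If $\psi$ lies over $\vartheta\in\irr(N)$ with $N\unlhd K$, then $\omega_\psi$ and $\omega_\vartheta$ agree on $\Ze(kK)\cap kN$. A defect group of $\bl(\psi)$ meets $N$ in a defect group of a conjugate of $\bl(\vartheta)$.
\item Let $W\leq\Ze(K)$. The image in $k[K/W]$ of a block idempotent with defect group $D$ is zero or a block idempotent with defect group $DW/W$. If $W$ is a $p$-group, this is a bijection on blocks.
\end{enumerate}
See \cite[Chapters 4 and 9]{Nav98}.

\subsection{Character triples}\label{sec:triples}

Let $G\unlhd J$. For $i=1,2$ let $(H_i,H_i\cap G,\vartheta_i)$ be character triples with $J=GH_i$. Following \cite[Definition 3.6]{Spa17}, they are related by $\sim_G$ if there are associated projective representations $\mathcal{P}_i$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item $\Ce_J(D_i)\leq H_i$ for some defect group $D_i$ of $\bl(\vartheta_i)$;
\item the factor sets of $\mathcal{P}_1$ and $\mathcal{P}_2$ agree on $J/G$, and $\mathcal{P}_1(c)$ and $\mathcal{P}_2(c)$ are given by the same scalar for each $c\in\Ce_J(G)$;
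\item if $G\leq J'\leq J$ and $\psi_i\in\irr(J'\cap H_i)$ is afforded by $\mathcal{P}_i\otimes\mathcal{Q}$, for one projective representation $\mathcal{Q}$ of $J'/G$, then $\bl(\psi_1)^{J'}=\bl(\psi_2)^{J'}$.
\end{enumerate}
We need one known case of Conjecture \ref{conj:CTC}.

\begin{theo}[{\cite[Section 3]{Ros-red}}]\label{thm:nilpotent}
Conjecture \ref{conj:CTC} holds when $B$ is nilpotent.
\end{theo}

\subsection{The ramification group}

Let $G\unlhd A$ and let $B$ be an $A$-invariant block of $G$. Then $A[B]$ is the normal subgroup of $A$ formed by the elements that induce inner automorphisms of $kGe_B$ (see \cite{Dad73}). For $a\in A$, let $\mathcal{Z}_a$ be the space of elements of $kA$ that are supported on $Ga$ and commute with $G$.

\begin{lem}\label{lem:ramification}
We have $a\in A[B]$ if and only if $\mathcal{Z}_ae_B$ contains a unit $u$ of $kAe_B$, and then $\mathcal{Z}_ae_B=\Ze(kGe_B)u$. For $z\in\mathcal{Z}_a$, the element $ze_B$ is such a unit if and only if $\omega_B(z^{|A|})\neq0$.
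\end{lem}

\begin{proof}
For a unit $v$ of $kGe_B$, the element $v^{-1}a$ commutes with $G$ exactly when $a$ and $v$ induce the same automorphism. This gives the first assertion. The second holds because $z^{|A|}e_B$ lies in the local ring $\Ze(kGe_B)$.
\end{proof}

\subsection{Central extensions}\label{sec:extensions}

Let $\E$ be a central extension of a group of order $n$ by $\Cx$. The transfer $\epsilon\mapsto\epsilon^n$ is a homomorphism $\E\to\Cx$. Hence, for each $m\geq1$, the elements with $\epsilon^{nm}=1$ form a finite subgroup mapping onto $\E/\Cx$. The union of these subgroups is the group $\E^{\rm f}$ of elements of finite order. It is an extension of $\E/\Cx$ by the group $\mu_{p^\infty}\times\mu_{p'}$ of roots of unity, and reduction identifies $\mu_{p'}$ with $k^\times$.

Recall that restriction to a Sylow $r$-subgroup is injective on the $r$-part of $H^2(S,\Cx)$. So if $S$ is cyclic modulo $p$, then $H^2(S,\mu_{p'})=1$ and $H^2(S,\Cx)$ embeds in $H^2(\Op(S),\Cx)$.

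For $\alpha\in H^2(S,\Cx)$, let $\irr(S,\alpha)$ be the set of irreducible characters of the corresponding twisted group algebra, and put $p^{d(\eta)}:=|S|_p/\eta(1)_p$. The degrees occurring for $\alpha$ and for $\alpha^{-1}$ are the same.

\section{Counting characters above a normal subgroup}\label{sec:relative}

The main result of this section is close to Robinson's cancellation theorems \cite{Rob02} (see also \cite[Section 5]{Ros-red}). We give a proof because we need it with no assumption on the normal $p$-subgroups of the larger group.

\subsection{Cancellation of chains}

Let $Z\leq M$ be normal subgroups of a finite group $H$, with $Z$ a $p$-group. In the Burnside ring of $H/Z$ put
\[\Lambda_H(M):=\sum_{\sigma\in\ch(M,Z)/H}(-1)^{|\sigma|}[H/H_\sigma].\]
Call a chain $\sigma$ \emph{elementary} if $D(\sigma)/Z$ is elementary abelian.

\begin{lem}\label{lem:chains}
\begin{enumerate}
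\item The sum defining $\Lambda_H(M)$ may be restricted to elementary chains.
\item Let $N\unlhd H$ with $Z\leq N\leq M$. Then
\[\Lambda_H(M)=\sum_\tau(-1)^{|\tau|}\,\mathrm{Ind}_{H_\tau}^H\Lambda_{H_\tau}(N_\tau),\]
where $\tau$ runs over the $H$-orbits of elementary chains of $M$ with $D(\tau)\cap N=Z$.
\item If $\Op(M)>Z$, then $\Lambda_H(M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use the involution of \cite{KR89}. For a non-elementary chain $\{D_0<\dots<D_n\}$, let $\Phi/Z$ be the Frattini subgroup of $D_n/Z$ and let $D_i$ be the largest term not containing $\Phi$. Then $D_i<\Phi D_i\leq D_{i+1}$ and $\Phi D_i\neq D_n$. Delete $\Phi D_i$ if it is a term, and insert it otherwise. This is an $H$-equivariant involution that reverses signs.

(ii) An elementary chain consists of an initial part $\tau$ as in the statement, with last term $Q$, followed by a possibly empty chain in the poset
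\[\mathcal{B}:=\{E\mid Q\leq E\leq M,\ E/Z\text{ elementary abelian},\ E\cap N>Z\}.\]
As $N\cap Q=Z$, we have $N_\tau/Z=\Ce_{N/Z}(Q)$. Let $\mathcal{A}$ be the poset of subgroups $Z<E'\leq N_\tau$ with $E'/Z$ elementary abelian. The maps $E\mapsto E\cap N$ and $E'\mapsto E'Q$ between $\mathcal{B}$ and $\mathcal{A}$ are order preserving and $H_\tau$-equivariant. They satisfy $(E\cap N)Q\leq E$ and $E'Q\cap N=E'$. By \cite[1.3]{Qui78} the fixed points of any subgroup of $H_\tau$ on $\mathcal{A}$ and $\mathcal{B}$ are homotopy equivalent. The alternating sums of chains in $\mathcal{A}$ and $\mathcal{B}$ therefore agree in the Burnside ring of $H_\tau$, which proves (ii).

(iii) Apply (ii) with $N/Z=\Omega_1(\Ze(\Op(M/Z)))$. Each $N_\tau/Z$ is non-trivial and elementary abelian. So $\mathcal{A}$ has a largest element and $\Lambda_{H_\tau}(N_\tau)=0$.
\end{proof}

\subsection{A relative form of Dade's conjecture}

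\begin{defin}\label{def:admissible}
A tuple $(H,N,Z,e,\lambda)$ is \emph{admissible} if $N\unlhd H$, the group $Z\leq N\cap\Ze(H)$ is a $p$-group, $\lambda\in\irr(Z)$, and $e$ is an $H$-invariant sum of block idempotents of $N$ whose defect groups strictly contain $Z$. For $Z\leq K\leq H$ put
\[f(K):=\sum_\psi t^{d(\psi)}\in\mathbb{Z}[t],\]
summed over the $\psi\in\irr(K\mid\lambda)$ with $\omega_\psi(e|_K)=1$. Extend $f$ linearly to the Burnside ring by $[H/K]\mapsto f(K)$, and set $\Sigma(H,N,Z,e,\lambda):=f(\Lambda_H(N))$.
\end{defin}

For a chain stabilizer $K$, the condition on $\psi$ says that $\bl(\psi)^H$ is a summand of $e$. In particular $\Sigma$ is additive in $e$.

\begin{lem}\label{lem:local}
Let $(H,N,Z,e,\lambda)$ be admissible and $N\leq M\unlhd H$. For $\tau$ as in Lemma \ref{lem:chains}(ii) put $e_\tau:=\Br_{D(\tau)}(e)$. Then $(H_\tau,N_\tau,Z,e_\tau,\lambda)$ is admissible and
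\[f(\Lambda_H(M))=\sum_\tau(-1)^{|\tau|}\,\Sigma(H_\tau,N_\tau,Z,e_\tau,\lambda).\]
\end{lem}

\begin{proof}
Put $Q:=D(\tau)$. Then $e_\tau$ is an $H_\tau$-invariant idempotent of $kN_\tau$. Suppose that one of its blocks has defect group $Z$, and let $b$ be a block of $N_\tau Q=\Nm_{NQ}(Q)$ covering it. A defect group of $b$ contains $Q$ and meets $N_\tau$ in $Z$, so it equals $Q$. By Brauer's first main theorem $b^{NQ}$ has defect group $Q$. But $b^{NQ}$ covers a block occurring in $e$, and $Q\cap N=Z$. This contradicts (B2) and proves admissibility.

The stabilizer $K$ in $H_\tau$ of a chain of $N_\tau$ contains $Q$ as a normal subgroup. So $\omega_\psi(e|_K)=\omega_\psi(e_\tau|_K)$ by (B1), and the formula follows from Lemma \ref{lem:chains}(ii).
\end{proof}

\begin{theo}\label{thm:relative}
If Conjecture \ref{conj:DPC} holds at $p$, then $\Sigma(H,N,Z,e,\lambda)=0$ for every admissible tuple.
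\end{theo}

\begin{proof}
Write $\Sigma$ for the sum in question and use induction on $|H:Z|+|N:Z|$. We may assume that the blocks in $e$ form a single $H$-orbit.

Suppose that $\Op(H)=Z$. By (B2) the blocks of $H$ in $e$ have defect groups larger than $Z$, so $f(\Lambda_H(H))=0$ by Conjecture \ref{conj:DPC}. Apply Lemma \ref{lem:local} with $M=H$. The trivial chain contributes $\Sigma$. Every other $\tau$ has $H_\tau<H$ and contributes zero by induction. Hence $\Sigma=0$.

Otherwise let $U/Z$ be a minimal normal $p$-subgroup of $H/Z$. If $U\leq N$, then Lemma \ref{lem:chains}(iii) applies. So assume $U\cap N=Z$ and put $N_0:=\Ce_N(U)$. As $[N,U]\leq Z$, the group $N/N_0$ embeds in $\mathrm{Hom}(U/Z,Z)$ and is a $p$-group.

\emph{The case $N_0<N$.} Block idempotents are supported on $p$-regular elements, so $e\in kN_0$, and the blocks of $N_0$ in $e$ are $H$-conjugate. If their defect groups are larger than $Z$, apply Lemma \ref{lem:local} to $(H,N_0,Z,e,\lambda)$ with $M=N$. All terms vanish by induction.

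If instead they have the central defect group $Z$, they are nilpotent. A block $B$ of $N$ in $e$ is then nilpotent as well, because $N/N_0$ is a $p$-group \cite[Proposition 6.5]{KP90}. By the Clifford correspondence,
\[\Sigma=\sum_{(\sigma,\vartheta)}(-1)^{|\sigma|}\sum_{\psi\in\irr(H_{\sigma,\vartheta}\mid\vartheta)}t^{d(\psi)},\]
where $(\sigma,\vartheta)$ runs over the $H_B$-orbits of pairs with $\sigma\in\ch(N,Z)$ and $\vartheta\in\irr(B_\sigma\mid\lambda)$. Theorem \ref{thm:nilpotent} matches the orbits of opposite signs. It preserves $d(\vartheta)$, the character of $Z$, the group $H_{\sigma,\vartheta}/N_\sigma$ and the factor set. Matched terms cancel, so $\Sigma=0$.

\emph{The case $N_0=N$.} Now $U$ stabilizes all chains of $N$, and $N$ fixes all characters of $U$. By the Clifford correspondence and (B2), $\Sigma$ is the sum, over the $H$-orbits of characters $\mu\in\irr(U\mid\lambda)$, of
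\[\Sigma_\mu:=\sum_{\sigma\in\ch(N,Z)/H_\mu}(-1)^{|\sigma|}\sum_\psi t^{d(\psi)},\]
where $\psi\in\irr(H_{\mu,\sigma}\mid\mu)$ and $\omega_\psi(e|_{N_\sigma})=1$. Let $\rho:U\to\GL(V)$ afford $\mu$ and put
\[\widehat H:=\left\{(h,T)\in H_\mu\times\GL(V)\ \middle|\ T\rho(u)T^{-1}=\rho(huh^{-1})\text{ for all }u\in U,\ \det(T)^{|U|}=1\right\}.\]
This is a central extension of $H_\mu$ by a cyclic $p$-group $Z'$ of scalars. Let $H'$ be its quotient by the normal subgroup $\{(u,\rho(u))\mid u\in U\}$, and regard $Z'$ as a subgroup of $H'$.

The map $\pi:N\to H'$ induced by $n\mapsto(n,1)$ is a homomorphism. The group $N':=\pi(N)Z'$ is normal in $H'$, and we have $H'/Z'\simeq H_\mu/U$ and $N'/Z'\simeq N/Z$. In particular the chains of $N$ and of $N'$ correspond. Let $\lambda'$ be the inverse of the natural character of $Z'$. By (B3), the tuple $(H',N',Z',\pi(e),\lambda')$ is admissible.

Let $\widehat\mu(h,T):=\mathrm{tr}(T)$. By Gallagher's theorem, the equation $\psi=\widehat\mu\psi'$ defines a bijection from $\irr(H_{\mu,\sigma}\mid\mu)$ to $\irr(H'_\sigma\mid\lambda')$. It shifts defects by a constant independent of $\sigma$. Since $\psi(n)=\mu(1)\psi'(\pi(n))$ for $n\in N_\sigma$, it matches the conditions imposed by $e$ and $\pi(e)$. Thus $\Sigma_\mu$ is a power of $t$ times $\Sigma(H',N',Z',\pi(e),\lambda')$, which is zero by induction.
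\end{proof}

\section{The criteria}\label{sec:criteria}

No conjecture is assumed in this section. We work throughout in the following setting.

\begin{notation}\label{not}
Let $G\unlhd A$, $Z$ and $B$ be as in Conjecture \ref{conj:CTC}, let $\zeta\in\irr(\Ze(G))$, and assume that $A$ stabilizes $Z$, $B$ and $\zeta$. Put $C:=\Ce_A(G)$ and $\overline A:=A/GC$. The preimage in $A$ of $S\leq\overline A$ is denoted by $A(S)$.

Let $X$ be the set of $G$-orbits of pairs $(\sigma,\vartheta)$ with $\sigma\in\ch(G,Z)$ and $\vartheta\in\irr(B_\sigma\mid\zeta)$. For the orbit $x$ of $(\sigma,\vartheta)$ put $\varepsilon(x):=(-1)^{|\sigma|}$ and $d(x):=d(\vartheta)$. The group $\overline A$ acts on $X$. We have $A_x=GA_{\sigma,\vartheta}$ and $A_x\cap A_\sigma=A_{\sigma,\vartheta}$.
\end{notation}

\subsection{Clifford data}

\begin{defin}
A \emph{Clifford datum} over $S\leq\overline A$ is a central extension $\E$ of $A(S)/G$ by $\Cx$, together with a homomorphism $j:C\to\E$, such that:
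\begin{enumerate}
\item $j(c)$ lies over $cG$, and $j(z)=\zeta(z)^{-1}$ for $z\in\Ze(G)$;
\item $\epsilon j(c)\epsilon^{-1}=j(aca^{-1})$ whenever $\epsilon\in\E$ lies over $aG$.
\end{enumerate}
An isomorphism of Clifford data is an isomorphism of extensions compatible with the maps $j$.
\end{defin}

Let $(\E,j)$ and $(\E',j')$ be Clifford data over $S$. Let $\D$ be the fibre product of $\E$ and $\E'$ over $A(S)/G$, modulo the diagonal copy of $\Cx$. It is a central extension of $A(S)/G$ by $\Cx$, and its splittings are the graphs of the isomorphisms of extensions $\E\to\E'$. The map $c\mapsto(j(c),j'(c))$ induces a homomorphic section
\[s_C:GC/G\to\D\]
with normal image. The quotient of $\D$ by this image is a central extension of $S$, whose class we denote by $[\E:\E']\in H^2(S,\Cx)$.

This class is trivial if and only if the two data are isomorphic. It is compatible with restriction and conjugation, and $[\E:\E'']=[\E:\E'][\E':\E'']$. Given $\E$, every element of $H^2(S,\Cx)$ has the form $[\E:\E']$: take for $\E'$ the Baer sum of $\E$ with an extension inflated from $S$.

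Now let $x\in X$ be the orbit of $(\sigma,\vartheta)$ and let $\rho:G_\sigma\to\GL(V)$ afford $\vartheta$. Define
\[\E_x:=\left\{(a,T)\in A_{\sigma,\vartheta}\times\GL(V)\ \middle|\ T\rho(g)T^{-1}=\rho(aga^{-1})\text{ for all }g\in G_\sigma\right\}\Big/\{(g,\rho(g))\mid g\in G_\sigma\}.\]
Write $[a,T]$ for the class of $(a,T)$ and put $j_x(c):=[c,1]$. This is a Clifford datum over $\overline A_x$, and up to isomorphism it depends only on $x$. We use the same symbol for its restrictions.

For a Clifford datum $\E$ over $S$ we thus have classes $[\E_x:\E]\in H^2(S_x,\Cx)$, and we set
\begin{equation}\label{eq:poly}
P_\E(t):=\sum_{x\in X/S}\varepsilon(x)\sum_{\eta\in\irr(S_x,[\E_x:\E])}t^{d(x)+d(\eta)}.
\end{equation}
We will see in Proposition \ref{prop:vanishing} that the coefficients of $P_\E$ are alternating sums of numbers of ordinary characters.

\subsection{Recovering Clifford data from defects}

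Let $S$ be cyclic modulo $p$ and let $g\geq0$. Denote by $\mathcal{U}_g(S)$ the set of tuples $u=(a_0,b_0,\dots,a_g,b_g)$ of elements of $S$ such that
\[[a_0,b_0]\cdots[a_g,b_g]=1\qquad\text{and}\qquad a_i,b_i\in\Op(S)\text{ for }i\geq1.\]
Given $\alpha\in H^2(S,\Cx)$, lift the entries of $u$ to the corresponding central extension and put
\[w_u(\alpha):=[\hat a_0,\hat b_0]\cdots[\hat a_g,\hat b_g]\in\Cx.\]
Then $w_u$ is a linear character of the finite group $H^2(S,\Cx)$. The value $w_u(\alpha)$ depends only on the restriction of $\alpha$ to the subgroup $\langle u\rangle$ generated by the entries. For $S'\leq S$ we have $\Op(S')=S'\cap\Op(S)$, so $\mathcal{U}_g(S')$ consists of the $u\in\mathcal{U}_g(S)$ with $\langle u\rangle\leq S'$.

\begin{lem}\label{lem:surface}
For every $\alpha\in H^2(S,\Cx)$,
\[\sum_{u\in\mathcal{U}_g(S)}w_u(\alpha)=|S|\sum_{\eta\in\irr(S,\alpha)}p^{2gd(\eta)}.\]
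\end{lem}

\begin{proof}
Put $P:=\Op(S)$. For $K\in\{P,S\}$ let $h_K:=\sum_{a,b\in K}\hat a\hat b\hat a^{-1}\hat b^{-1}$ in the twisted group algebra. Consider a simple module of dimension $n$ for the twisted group algebra of $K$. By Schur's lemma, $\sum_a\hat a\hat b\hat a^{-1}$ acts on it as $|K|\mathrm{tr}(\hat b)/n$. By orthogonality, $\sum_b\mathrm{tr}(\hat b)\hat b^{-1}$ acts as $|K|/n$. So $h_K$ acts as $(|K|/n)^2$.

Since $P$ is a normal Sylow subgroup, the constituents of the restriction of $\eta\in\irr(S,\alpha)$ to $P$ have degree $\eta(1)_p$. Hence $h_Sh_P^g$ acts on the module affording $\eta$ as $(|S|/\eta(1))^2p^{2gd(\eta)}$. Its trace on the regular module is therefore $|S|^2\sum_\eta p^{2gd(\eta)}$. The same trace is $|S|$ times the coefficient of the identity in $h_Sh_P^g$, and that coefficient is $\sum_uw_u(\alpha)$.
\end{proof}

\begin{lem}\label{lem:classes}
Let $w$ be a linear character of $H^2(S,\Cx)$. For every sufficiently large $g$ there is $u\in\mathcal{U}_g(S)$ with $\langle u\rangle=S$ and $w_u=w$.
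\end{lem}

\begin{proof}
Put $P:=\Op(S)$. Let $W$ be the set of characters $w_u$ with $a_0=b_0=1$ and $g$ arbitrary. Concatenating tuples shows that $W$ is closed under products, so it is a subgroup of the dual of $H^2(S,\Cx)$.

Suppose that $\alpha$ is annihilated by $W$, and let $\widehat P$ be the corresponding extension of $P$. Then $[\widehat P,\widehat P]\cap\Cx=1$. Since $\Cx$ is divisible, $\widehat P$ splits, and so $\alpha=1$ by Section \ref{sec:extensions}. Hence $W$ is the whole dual group.

Choose $u$ with $a_0=b_0=1$ and $w_u=w$. Replace $a_0$ by an element generating $S$ modulo $P$. Then append the pairs $(a,1)$ for $a\in P$, and any number of pairs $(1,1)$. The new tuple generates $S$ and has the same character.
\end{proof}

\begin{prop}\label{prop:marks}
Suppose that $P_\E=0$ for every Clifford datum $\E$ over a subgroup of $\overline A$ that is cyclic modulo $p$. Let $S$ be such a subgroup, $\E$ a Clifford datum over $S$, and $d\geq0$. Then
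\[\sum_x\varepsilon(x)=0,\]
where $x$ runs over the elements of $X^S$ with $d(x)=d$ and $\E_x\simeq\E$ over $S$.
\end{prop}

\begin{proof}
We use induction on $|S|$. Multiply \eqref{eq:poly} by $|S|$, put $t=p^{2g}$, and apply Lemma \ref{lem:surface} to each $S_x$. This gives
\begin{equation}\label{eq:swap}
0=\sum_{x\in X}\varepsilon(x)p^{2gd(x)}\sum_{u\in\mathcal{U}_g(S_x)}w_u([\E_x:\E])=\sum_{u\in\mathcal{U}_g(S)}\ \sum_{x\in X^{\langle u\rangle}}\varepsilon(x)p^{2gd(x)}w_u([\E_x:\E]).
\end{equation}
For fixed $u$, the factor multiplying $\varepsilon(x)$ depends only on $d(x)$ and on the isomorphism class of $\E_x$ over $\langle u\rangle$. So the last inner sum vanishes by induction when $\langle u\rangle<S$.

For a linear character $w$ of $H^2(S,\Cx)$, let $n_g(w)$ be the number of $u\in\mathcal{U}_g(S)$ with $\langle u\rangle=S$ and $w_u=w$. Put
\[m_w(t):=\sum_{x\in X^S}\varepsilon(x)\,w([\E_x:\E])\,t^{d(x)}.\]
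Apply \eqref{eq:swap} to a datum $\E'$ with $[\E:\E']=\beta$. We obtain
\[\sum_wn_g(w)\,m_w(p^{2g})\,w(\beta)=0\qquad\text{for all }\beta\in H^2(S,\Cx).\]
Distinct characters are linearly independent, so $n_g(w)m_w(p^{2g})=0$ for all $w$ and $g$. By Lemma \ref{lem:classes} the polynomial $m_w$ has infinitely many roots, hence is zero. The sum in the statement is the coefficient of $t^d$ in the average of the $m_w$.
\end{proof}

\subsection{Block isomorphisms}

Put $R:=A[B]$. That the ramification group governs condition (T3) is an idea used in \cite{KS15}, \cite{CS15} and \cite[Section 4]{Ros-HC}. We give a direct argument suited to chains.

\begin{lem}\label{lem:trivial}
The group $R$ acts trivially on $X$.
\end{lem}

\begin{proof}
Let $a\in R$ and take $u\in\mathcal{Z}_ae_B$ as in Lemma \ref{lem:ramification}. Let $(\sigma,\vartheta)$ represent an element of $X$ and put $Q:=D(\sigma)$. By (B1),
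\[\omega_\vartheta\big(\Br_Q(u)^{|A|}\big)=\omega_B(u^{|A|})\neq0.\]
Thus $Ga$ meets $\Ce_A(Q)$, and we may assume $a\in\Ce_A(Q)\leq A_\sigma$.

Lift $\Br_Q(u)$ to a $G_\sigma$-invariant element $v\in\mathcal{O}A$ supported on $G_\sigma a$. Let $e_\vartheta\in\mathbb{C}G_\sigma$ be the central idempotent of $\vartheta$. The displayed formula shows that $ve_\vartheta\neq0$. Since $v$ commutes with $G_\sigma$ and is supported on $G_\sigma a$, we have $ve_\vartheta=e_\vartheta v=v\,a^{-1}e_\vartheta a$. So $e_\vartheta$ and $a^{-1}e_\vartheta a$ are not orthogonal, and $a$ fixes $\vartheta$.
\end{proof}

Let $x$, $(\sigma,\vartheta)$ and $\rho$ be as in the definition of $\E_x$. Let $\epsilon=[a,T]\in\E_x^{\rm f}$, and let $z=\sum z_hh\in\mathcal{O}A$ be $G$-invariant and supported on $Ga$. The operator
\begin{equation}\label{eq:kappa}
\sum_{g\in G_\sigma}z_{ga}\,\rho(g)T
\end{equation}
depends only on $z$ and $\epsilon$. It commutes with $\rho(G_\sigma)$, so it is a scalar. This scalar lies in $\mathcal{O}$, because $T$ and $\rho(G_\sigma)$ generate a finite group. Its image in $k$ depends only on the image of $z$ in $\mathcal{Z}_a$. We have therefore defined $\kappa_x(z,\epsilon)\in k$ for all $z\in\mathcal{Z}_a$. Multiplying $\epsilon$ by a root of unity multiplies $\kappa_x(z,\epsilon)$ by its reduction.

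\begin{lem}\label{lem:kappa}
Let $\epsilon,\epsilon'\in\E_x^{\rm f}$ lie over $aG$ and $a'G$, and let $z\in\mathcal{Z}_a$ and $z'\in\mathcal{Z}_{a'}$. Then:
\begin{enumerate}
\item $\kappa_x(z_0,1)=\omega_B(z_0)$ for $z_0\in\Ze(kG)$, and $\kappa_x(c,j_x(c))=1$ for $c\in C$;
\item $\kappa_x(a'za'^{-1},\epsilon'\epsilon\epsilon'^{-1})=\kappa_x(z,\epsilon)$;
\item $\kappa_x(zz',\epsilon\epsilon')=\kappa_x(z,\epsilon)\kappa_x(z',\epsilon')$;
\item $\kappa_x(z,\epsilon)\neq0$ if and only if $ze_B$ is a unit of $kAe_B$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from the definition and from $\bl(\vartheta)^G=B$.

For (iii), write $\epsilon=[a,T]$ and $\epsilon'=[a',T']$. The finite group generated by $\rho(G_\sigma)$, $T$ and $T'$ has the normal $p$-subgroup $\rho(Q)$, where $Q:=D(\sigma)$. We may evaluate the three scalars on a composition factor of the reduction of $V$ modulo $p$, where $\rho(Q)$ acts trivially. On that factor, terms of \eqref{eq:kappa} indexed by $Q$-conjugate elements $ga$ are equal. Only the elements centralizing $Q$ then contribute, so $z$, $z'$ and $zz'$ may be replaced by their images under $\Br_Q$. Now (iii) follows from $\Br_Q(zz')=\Br_Q(z)\Br_Q(z')$ and $\rho(g)T\rho(g')T'=\rho(gag'a^{-1})TT'$.

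By (i) and (iii), $\kappa_x(z,\epsilon)^{|A|}$ is a non-zero multiple of $\omega_B(z^{|A|})$. Lemma \ref{lem:ramification} gives (iv).
\end{proof}

\begin{prop}\label{prop:block}
Let $x,y\in X$ be the orbits of $(\sigma,\vartheta)$ and $(\sigma',\vartheta')$, and suppose that $J:=A_x=A_y$. If $J/R$ is cyclic modulo $p$ and $[\E_x:\E_y]\in H^2(J/GC,\Cx)$ has order prime to $p$, then
\[(A_{\sigma,\vartheta},G_\sigma,\vartheta)\sim_G(A_{\sigma',\vartheta'},G_{\sigma'},\vartheta').\]
\end{prop}

\begin{proof}
Form $\D$ and $s_C$ from $\E_x$ and $\E_y$. The group $\D^{\rm f}$ is the fibre product over $J/G$ of $\D_1:=\D^{\rm f}/\mu_{p'}$ and $\D_2:=\D^{\rm f}/\mu_{p^\infty}$. We split these two extensions separately. Since the $p$-part of $[\E_x:\E_y]$ is trivial, $\D_1$ has a splitting that extends $s_C$.

Let $a\in R$ and choose a unit $u\in\mathcal{Z}_ae_B$. By Lemma \ref{lem:kappa}(iv), there is a unique element $s_R(aG)\in\D_2$ over $aG$ represented by a pair $(\epsilon,\epsilon')$ of elements of finite order with $\kappa_x(u,\epsilon)=\kappa_y(u,\epsilon')$. Since $\mathcal{Z}_ae_B=\Ze(kGe_B)u$, parts (i) and (iii) of that lemma then give
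\[\kappa_x(z,\epsilon)=\kappa_y(z,\epsilon')\qquad\text{for all }z\in\mathcal{Z}_a.\]
In particular $s_R$ does not depend on $u$. It is a homomorphism by (iii), has normal image by (ii), and extends $s_C$ by (i). The quotient of $\D_2$ by its image is a central extension of $J/R$ by $\mu_{p'}$, which splits by Section \ref{sec:extensions}. So $\D_2$ has a splitting that extends $s_R$.

The two splittings together define an isomorphism of Clifford data $\phi:\E_x\to\E_y$ such that
\begin{equation}\label{eq:congruence}
\kappa_x(z,\epsilon)=\kappa_y(z,\phi(\epsilon))
\end{equation}
for all $a\in R$, all $z\in\mathcal{Z}_a$ and all $\epsilon\in\E_x^{\rm f}$ over $aG$. The same holds for $a\in J\setminus R$, since both sides vanish by Lemma \ref{lem:kappa}(iv).

For each $\gamma\in J/G$ choose $\epsilon_\gamma\in\E_x^{\rm f}$ over $\gamma$, with $\epsilon_1=1$. Define projective representations associated with the two triples by
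\[[a,\mathcal{P}_1(a)]=\epsilon_{aG},\qquad[a',\mathcal{P}_2(a')]=\phi(\epsilon_{a'G}).\]
They satisfy (T2) because $\phi$ is an isomorphism of Clifford data. Every defect group of $\bl(\vartheta)$ contains $D(\sigma)$, so its centralizer in $J$ lies in $J\cap A_\sigma=A_{\sigma,\vartheta}$. The same applies to $\vartheta'$, which gives (T1).

Finally let $J'$, $\mathcal{Q}$, $\psi_1$ and $\psi_2$ be as in (T3). The factor set of $\mathcal{Q}$ consists of roots of unity, so we may realize $\mathcal{Q}$ over $\mathcal{O}$. Let $z\in\Ze(kJ')$ have components $z_\gamma$, for $\gamma\in J'/G$. Evaluating $\mathcal{P}_1\otimes\mathcal{Q}$ on a central lift of $z|_{J'_\sigma}$ and reducing modulo $p$, we find that
\[\sum_{\gamma\in J'/G}\kappa_x(z_\gamma,\epsilon_\gamma)\,\overline{\mathcal{Q}}(\gamma)\]
is the scalar matrix $\omega_{\psi_1}(z|_{J'_\sigma})$. The corresponding formula holds for $\psi_2$. By \eqref{eq:congruence} the two scalars agree, which is (T3).
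\end{proof}

\subsection{The criterion for the Character Triple Conjecture}

\begin{theo}\label{thm:criterion}
In the setting of Notation \ref{not}, assume that $A/A[B]$ is cyclic modulo $p$. Suppose that $P_\E=0$ for every Clifford datum $\E$ over a subgroup of $\overline A$ that is cyclic modulo $p$. Then there is an $A$-equivariant, defect preserving bijection between the elements of $X$ of sign $+1$ and those of sign $-1$, under which corresponding character triples are related by $\sim_G$.
\end{theo}

\begin{proof}
For $R\leq J\leq A$ define an equivalence relation on $X^J$ as follows: $x\equiv_Jy$ if $d(x)=d(y)$ and $[\E_x:\E_y]\in H^2(\overline J,\Cx)$ has order prime to $p$. We claim that the signs in each equivalence class add up to zero.

Let $P$ be a Sylow $p$-subgroup of $\overline J$. Then $P\overline R$ is normal in $\overline J$ with cyclic quotient. By the Frattini argument, some $c\in\Nm_{\overline J}(P)$ generates that quotient. The group $S:=P\langle c\rangle$ is cyclic modulo $p$ and $S\overline R=\overline J$. Hence $X^J=X^S$ by Lemma \ref{lem:trivial}. Moreover $H^2(S,\Cx)$ is a $p$-group and $|\overline J:S|$ is prime to $p$. So the kernel of restriction from $\overline J$ to $S$ is exactly the $p'$-part of $H^2(\overline J,\Cx)$. The classes of $\equiv_J$ are therefore the sets considered in Proposition \ref{prop:marks}, and the claim follows.

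Choose $x\in X$ whose stabilizer $J:=A_x$ has the largest possible order. By the claim there is $y\equiv_Jx$ of the opposite sign, and $A_y=J$ by maximality. Match $x^a$ with $y^a$ for every $a\in A$. By Proposition \ref{prop:block} the matched triples are related by $\sim_G$.

Remove these two orbits from $X$. For any $J'\geq R$, the elements $x^a$ and $y^a$ are either both moved by $J'$, or both fixed and $\equiv_{J'}$-equivalent. So the claim remains true for what is left of $X$, and we repeat the construction until nothing is left.
\end{proof}

\section{Consequences for the inductive condition}\label{sec:consequences}

\subsection{Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:D}}

It remains to identify $P_\E$ with one of the sums of Section \ref{sec:relative}.

\begin{prop}\label{prop:vanishing}
Suppose that Conjecture \ref{conj:DPC} holds at $p$. In the setting of Notation \ref{not}, $P_\E=0$ for every $S\leq\overline A$ and every Clifford datum $(\E,j)$ over $S$.
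\end{prop}

\begin{proof}
By Section \ref{sec:extensions} there is a finite subgroup $\E_0\leq\E$ that contains $j(C)$ and maps onto $A(S)/G$. Put $M:=\E_0\cap\Cx$ and let $\iota$ be its natural character. Define
\[H:=\left(A(S)\times_{A(S)/G}\E_0\right)\big/\{(c,j(c))\mid c\in C\},\]
and let $N$ be the image of $G\times M$ in $H$. Then $M$ embeds in $\Ze(H)$, and
\[H/N\simeq S,\qquad N\simeq(G\times M)/\{(z,\zeta(z)^{-1})\mid z\in\Ze(G)\}.\]
Let $e\in kN$ be the image of $e_B\otimes e_{\bl(\iota)}$, and let $\lambda$ be the restriction of $\iota$ to the Sylow $p$-subgroup $M_p$. Define $f$ on the subgroups of $H$ containing $M_p$ as in Definition \ref{def:admissible}.

The group $H$ acts on $\ch(G,Z)$ through $A(S)/C$. By (B2), the characters counted in $f(H_\sigma)$ are those lying over some $\vartheta\times\iota\in\irr(N_\sigma)$ with $\vartheta\in\irr(B_\sigma\mid\zeta)$. The $H$-orbits of the pairs $(\sigma,\vartheta\times\iota)$ correspond to the $S$-orbits on $X$.

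Let $x$ be the orbit of $(\sigma,\vartheta)$. The inertia quotient of $\vartheta\times\iota$ in $H_\sigma$ is $S_x$. The central extension of $S_x$ given by Clifford theory is formed from pairs $((a,\epsilon),T)$, with $T$ an intertwiner for $a$. The map
\[((a,\epsilon),T)\mapsto([a,T],\epsilon)\]
sends $((g,m),m\rho(g))$ to the diagonal element $(m,m)$, and $((c,j(c)),1)$ to $(j_x(c),j(c))$. It therefore identifies that extension with the one defining $[\E_x:\E]$. It follows that
\begin{equation}\label{eq:test}
\sum_{\sigma\in\ch(G,Z)/H}(-1)^{|\sigma|}f(H_\sigma)=t^{\nu}P_\E(t),\qquad\text{where }p^\nu=|M|_p/|\Ze(G)|_p.
\end{equation}

If $Z<\Op(G)$, the left side of \eqref{eq:test} vanishes by Lemma \ref{lem:chains}(iii), applied to $G\unlhd A(S)$. Otherwise $Z$ is the Sylow $p$-subgroup of $\Ze(G)$. Then $G/Z$ and $N/M_p$ are both central extensions of $G/\Ze(G)$ by $p'$-groups, so $\ch(G,Z)$ and $\ch(N,M_p)$ are isomorphic as $H$-sets with length. By (B3) the tuple $(H,N,M_p,e,\lambda)$ is admissible, and the left side of \eqref{eq:test} is $\Sigma(H,N,M_p,e,\lambda)$. It vanishes by Theorem \ref{thm:relative}.
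\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\zeta\in\irr(\Ze(G))$ and let $A'$ be the stabilizer of $Z$, $B$ and $\zeta$ in $A$. It contains $A_{\sigma,\vartheta}$ for every pair $(\sigma,\vartheta)$ with $\vartheta\in\irr(B_\sigma\mid\zeta)$. The group $A'/A'[B]$ embeds in $A_B/A[B]$, so it is cyclic modulo $p$. By Proposition \ref{prop:vanishing}, Theorem \ref{thm:criterion} applies to $G\unlhd A'$ and gives the required bijection on the pairs lying over $\zeta$. Do this for one $\zeta$ in each $\Nm_A(Z)_B$-orbit and extend by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $G$ is a covering group of $L$ and $G\unlhd A$, then $A_B/A[B]$ is a section of $\out(L)$. So Theorem \ref{thm:A} applies.

Let $p=2$. For alternating and sporadic groups and the Tits group, $\out(L)$ is a $2$-group. For $L$ of Lie type, $\out(L)$ is an extension of the group of diagonal automorphisms by the group $E$ of field and graph automorphisms \cite[Section 2.5]{GLS98}. Outside the listed cases, the first is a $2$-group and $E$ is abelian with cyclic odd part. Hence $\out(L)$ is cyclic modulo $2$.
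\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Conlon's theorem \cite[\S81B]{CR87}, two finite sets acted on by a finite group have isomorphic permutation modules over $\mathbb{Z}_p$ if every subgroup that is cyclic modulo $p$ has the same number of fixed points on both. For such a subgroup $S\leq\Nm_A(Z)_B$, apply Theorem \ref{thm:A} to $G\unlhd GS$.
\end{proof}

\subsection{Results for groups of Lie type}

Let $G=\G^F$ and $p$ be as in Theorem \ref{thm:C}, and write $q=r^f$ with $r$ prime. Choose a regular embedding $\G\to\widetilde\G$ and put $\widetilde G:=\widetilde\G^F$. The automorphisms induced by $\widetilde G$ form a normal subgroup of $\mathrm{Aut}(G)$, complemented by the group $E$ of field and graph automorphisms \cite[Section 2.5]{GLS98}. The group $E$ is cyclic unless $G$ is untwisted of type $\mathbf{A}_n$ $(n\geq2)$, $\mathbf{D}_n$ or $\mathbf{E}_6$. In those cases, apart from $\mathbf{D}_4$, we have $E=\langle F_0\rangle\times\langle\gamma\rangle$, where the field automorphism $F_0$ has order $f$ and the graph automorphism $\gamma$ has order $2$.

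\begin{lem}\label{lem:diagonal}
If $B$ is a unipotent block of $G$, then $B$ is $\widetilde G$-invariant and $\widetilde G/\widetilde G[B]$ is a $p$-group.
\end{lem}

\begin{proof}
A unipotent character in $B$ extends to a unipotent character $\chi$ of $\widetilde G$ \cite[Proposition 13.20]{DM91}. In particular $B$ is invariant.

Since $\widetilde G/G$ is abelian, each class sum of $\widetilde G$ lies in some $\mathcal{Z}_a$. By Lemma \ref{lem:ramification} and (B2), $\omega_\chi$ vanishes on the class sums outside $\widetilde G[B]$. So $\chi$ and $\chi\nu$ lie in the same block for every linear character $\nu$ of $\widetilde G/\widetilde G[B]$.

If $\nu\neq1$ had order prime to $p$, then $\chi\nu$ would lie in the Lusztig series of a non-trivial central $p'$-element of the dual group. By \cite[Th\'eor\`eme 2.2]{BM89}, a unipotent block only meets the series of $p$-elements. Hence no such $\nu$ exists.
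\end{proof}

\begin{lem}\label{lem:principal}
Let $p$ be odd, let $B$ be the principal block, and let $G$ be untwisted of type $\mathbf{A}_n$ $(n\geq2)$, $\mathbf{D}_n$ with $n$ odd, or $\mathbf{E}_6$. Then the image of $E$ in $\out(kGe_B)$ is cyclic.
\end{lem}

\begin{proof}
Suppose that $a\in E$ and that $|G:\Ce_G(a)|$ is prime to $p$. The sum of the $G$-conjugates of $a$ in $k[G\rtimes E]$ then has non-zero augmentation. By Lemma \ref{lem:ramification}, $a$ is inner on $kGe_B$.

Let $d_1,d_2,\dots$ be the degrees of the Weyl group, so that $|\G(s)|_p=\prod_i(s^{d_i}-1)_p$ for every power $s$ of $r$. For the types considered, the twisted group ${}^2\G(s)$ has order with $p$-part $\prod_i((-s)^{d_i}-1)_p$. The centralizer of $\gamma$ in $\G(s)$ has type $\mathbf{B}$, $\mathbf{C}$ or $\mathbf{F}_4$, and its degrees are the even $d_i$ \cite[Proposition 4.9.2]{GLS98}.

Let $m$ be the least divisor of $f$ such that $\G(r^m)$ has index prime to $p$ in $G$. Then $F_0^m$ is inner on $kGe_B$. If $m$ is odd, then $E/\langle F_0^m\rangle$ is cyclic and we are done.

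Otherwise put $s:=r^{m/2}$. If $s$ had odd order modulo $p$, no $s^{d_i}+1$ would be divisible by $p$, and $\G(s)$ would have index prime to $p$, against the choice of $m$. If the order of $s$ is twice an odd number, then $-s$ has odd order. In that case $\Ce_G(\gamma F_0^{m/2})={}^2\G(s)$ has index prime to $p$. If the order of $s$ is divisible by $4$, then $p\nmid s^{2d_i}-1$ for odd $d_i$, and $\Ce_G(\gamma)$ has index prime to $p$. In both cases the image of $E$ is generated by that of $F_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $G\unlhd A$, the group $A_B/A[B]$ embeds in the image of $\mathrm{Aut}(G)_B$ in $\out(kGe_B)$. By Lemma \ref{lem:diagonal}, that image is the product of a normal $p$-subgroup and the image of $E_B$. By Theorem \ref{thm:A} it is enough that the image of $E_B$ be cyclic modulo $p$. In cases (i) and (ii) this holds for $E$ itself. The instances of (iii) not already covered are those of Lemma \ref{lem:principal}.
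\end{proof}

\begin{rmk}\label{rmk:limit}
The argument of Proposition \ref{prop:marks} needs a restriction on $S$. Let $p$ be odd and let $S$ be a Klein four group. Consider an abstract signed $S$-set in which all points have the same defect. Let the positive part consist of one regular orbit and two fixed points carrying the two different classes of $H^2(S,\Cx)$. Let the negative part consist of the three orbits of length two with distinct stabilizers. For every subgroup of $S$ and every twist, each part contributes six characters of defect zero to the inner sums in \eqref{eq:poly}. All these polynomials therefore vanish, although only the positive part has $S$-fixed points. The remaining cases of Conjecture \ref{conj:CTC} thus require information beyond the polynomials $P_\E$.
\end{rmk}

\begin{thebibliography}{Ros24b}

\bibitem[BM89]{BM89} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, \emph{J. Reine Angew. Math.} 395 (1989), 56--67.

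\bibitem[CS15]{CS15} M. Cabanes and B. Sp\"ath, On the inductive Alperin--McKay condition for simple groups of type A, \emph{J. Algebra} 442 (2015), 104--123.

\bibitem[CR87]{CR87} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. II}, Wiley, 1987.

\bibitem[Dad73]{Dad73} E. C. Dade, Block extensions, \emph{Illinois J. Math.} 17 (1973), 198--272.

\bibitem[Dad94]{Dad94} E. C. Dade, Counting characters in blocks, II, \emph{J. Reine Angew. Math.} 448 (1994), 97--190.

\bibitem[Dad97]{Dad97} E. C. Dade, Counting characters in blocks, II.9, in \emph{Representation theory of finite groups (Columbus, OH, 1995)}, de Gruyter, 1997, 45--59.

\bibitem[DM91]{DM91} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem[GLS98]{GLS98} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

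\bibitem[KR89]{KR89} R. Kn\"orr and G. R. Robinson, Some remarks on a conjecture of Alperin, \emph{J. London Math. Soc.} 39 (1989), 48--60.

\bibitem[KS15]{KS15} S. Koshitani and B. Sp\"ath, Clifford theory of characters in induced blocks, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3687--3702.

\bibitem[KP90]{KP90} B. K\"ulshammer and L. Puig, Extensions of nilpotent blocks, \emph{Invent. Math.} 102 (1990), 17--71.

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and blocks of finite groups}, Cambridge University Press, 1998.

\bibitem[Ope26]{OAI26} OpenAI, The blockwise Alperin weight conjecture, preprint, 2026, \url{github.com/openai/math}.

\bibitem[Qui78]{Qui78} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem[Rob02]{Rob02} G. R. Robinson, Cancellation theorems related to conjectures of Alperin and Dade, \emph{J. Algebra} 249 (2002), 196--219.

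\bibitem[Ros22a]{Ros-count} D. Rossi, Counting conjectures and $e$-local structures in finite reductive groups, arXiv:2204.00428.

\bibitem[Ros22b]{Ros-HC} D. Rossi, Inductive local-global conditions and generalized Harish-Chandra theory, arXiv:2204.10301.

\bibitem[Ros24]{Ros-red} D. Rossi, A reduction theorem for the Character Triple Conjecture, arXiv:2402.10632.

\bibitem[RW18]{RW18} D. Rumynin and A. Wendland, 2-groups, 2-characters, and Burnside rings, \emph{Adv. Math.} 338 (2018), 196--236.

\bibitem[Sp\"a17]{Spa17} B. Sp\"ath, A reduction theorem for Dade's projective conjecture, \emph{J. Eur. Math. Soc.} 19 (2017), 1071--1126.

\bibitem[Tur07]{Tur07} V. Turaev, Dijkgraaf--Witten invariants of surfaces and projective representations of groups, \emph{J. Geom. Phys.} 57 (2007), 2419--2430.

\end{thebibliography}

\end{document}
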